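\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathfrak E}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Ms}{\R^{n\times n}_{\sym}}
\newcommand{\Md}{\R^{n\times n}_{\dev}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{W_{\mathrm h}}
\newcommand{\Wq}{W_\delta^{\mathrm{qc}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
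\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\begin{center}
\begin{Large}
Geometric linearization, vanishing hardening\\ and the effective yield surface in Hencky plasticity
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the $\Gamma$-limit of finite strain elastoplastic energies when the yield strain $\delta$ and the hardening modulus $h$ tend to zero at any relative rate. The limit is always a Hencky functional. Its yield set is that of the material if and only if $\lim h/\delta$ reaches a positive and finite threshold. Below the threshold the yield set is cut by a condition on the resolved shear stresses, which for isotropic materials is Tresca's criterion. In particular, linearization and the limit of vanishing hardening do not commute.
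\end{abstract}
Mathematics Subject Classification 49J45 $\cdot$ 74C05 $\cdot$ 74C15

\tableofcontents

\section{Introduction and main results}

The theory of perfect plasticity rests on two idealizations: strains are infinitesimal, and the material does not harden. They have been justified one at a time. Within the geometrically linear theory, hardening was removed by Bartels, Mielke and Roub\'\i\v cek \cite{BMR}. For the static Hencky model, Jesenko and Schmidt \cite{JS} showed that this limit commutes with periodic homogenization, even for a class of non-convex potentials. With a fixed amount of hardening, Mielke and Stefanelli \cite{MS} derived linearized plasticity from finite plasticity, extending the result of Dal Maso, Negri and Percivale \cite{DNP} in elasticity. In elasticity, linearization also commutes with homogenization \cite{MN,JS14}.

This leaves the question whether the two idealizations are compatible with each other. In one space dimension Giacomini and Musesti \cite{GM} did obtain linear perfect plasticity from a finite strain model. In higher dimensions there is an obstacle. A slip of size $\delta$ can be produced by a band of thickness $\delta$ in which the shear is of order one. If the hardening is weak, such a band costs as much energy as the small strains in the bulk, and the linearized law does not describe it. Moreover, the energies of finite plasticity are in general not quasiconvex \cite{OR,CHM}. Bands may therefore carry microstructure, and they compete with every other way of concentrating finite strains on a small set.

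We identify the limit for all relative sizes of strain and hardening, in every dimension and for every pressure insensitive yield criterion.

\subsection*{Main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. Fix an exponent $m\ge n$ and put
\[ d(F):=\dist(F,\SO(n)),\qquad V(F):=d(F)^2+d(F)^m . \]
We write $\Md$ for the symmetric trace-free matrices. The material is described by the following data, with constants $\alpha,\beta>0$.
\begin{itemize}
\item[(W)] The elastic energy $W\in C^2(\R^{n\times n})$ satisfies $W(RF)=W(F)$ for $R\in\SO(n)$, $W(I)=0$, $W\ge\alpha V$ and $|D^2W(F)|\le\beta(1+|F|^{m-2})$. We set $Q(X):=\frac12D^2W(I)[X,X]$.
\item[(K)] The yield set $K\subset\Md$ is compact and convex, with $0$ in its interior. Its support function is $H(A):=\max_{\sigma\in K}\sigma\cdot A$. The dissipation needed to reach $P\in\SL(n)$ is
\[ D(P):=\inf\Big\{\int_0^1H(\dot\Pi\,\Pi^{-1})\,ds:\ \Pi\text{ Lipschitz},\ \Pi(0)=I,\ \Pi(1)=P,\ \dot\Pi\,\Pi^{-1}\in\Md\Big\}. \]
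\item[(H)] The plastic strain ranges over a compact neighbourhood $\cP$ of $I$ in $\SL(n)$. On $\cP$ the hardening energy satisfies $\Wh(I)=0$, $\Wh(P)\ge\alpha|P-I|^2$ and
\[ |\Wh(P)-\Wh(P')|\le\beta\,(|P-I|+|P'-I|)\,|P-P'| . \]
\end{itemize}
The dissipation distance is that of Mielke \cite{Mielke}, and the restriction to a compact set of plastic strains is as in \cite{MS}. For a yield strain $\delta>0$ and a hardening modulus $h_\delta\ge0$, one loading step is governed by
\begin{gather*}
W_\delta(F):=\min_{P\in\cP}\big(W(FP^{-1})+\delta D(P)+h_\delta\Wh(P)\big),\\
\cI_\delta(u):=\frac1{\delta^2}\int_\Omega W_\delta(I+\delta\nabla u)\,dx\quad\text{for }u\in W^{1,m}(\Omega;\R^n),
\end{gather*}
with $\cI_\delta=\infty$ elsewhere on $L^1(\Omega;\R^n)$. We assume that, as $\delta\to0$,
\begin{equation}\label{eq:scaling}
h_\delta\to0,\qquad h_\delta/\delta\to\lambda\in[0,\infty].
\end{equation}
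The number $\lambda$ is the ratio of hardening modulus to yield stress. A finite $\lambda$ arises when the plastic law is kept fixed and the elastic response becomes stiff.

Let $U(\Omega):=\{u\in BD(\Omega):\DIV u\in L^2(\Omega)\}$, and write $Eu=\E u\,\mathcal L^n+E^su$ for the Lebesgue decomposition of the symmetrized derivative. A yield set $K'$ with support function $H'$ defines the density $f_{K'}(X):=\min_{q\in\Md}\big(Q(X-q)+H'(q)\big)$ and the Hencky functional
\[ \cH_{K'}(u):=\int_\Omega f_{K'}(\E u)\,dx+\int_\Omega H'\Big(\frac{dE^su}{d|E^su|}\Big)\,d|E^su|\quad\text{for }u\in U(\Omega), \]
with $\cH_{K'}=\infty$ elsewhere. Formal linearization of $\cI_\delta$ gives $\cH_K$. The true limit involves the following set.

\begin{definition}\label{def:stable}
A \emph{test pair} consists of $y\in W^{1,m}_{\rm loc}(\R^n;\R^n)$ and a measurable $P:\R^n\to\cP$, with $y=\id$ and $P=I$ outside a bounded set. Put $F_e:=\nabla y\,P^{-1}$ and $e:=\sqrt{F_e^TF_e}-I$. For $\lambda<\infty$ we call $\sigma\in\Md$ \emph{stable} if there is $\Lambda\ge0$ such that
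\[ \int_{\R^n}\big(\sigma\cdot e+\Lambda V(F_e)+D(P)+\lambda\Wh(P)\big)\,dx\ge0\quad\text{for all test pairs.} \]
The \emph{effective yield set} $K_\lambda$ is the closure of the set of stable stresses, and $H_\lambda$ is its support function. We set $K_\infty:=K$.
\end{definition}

Thus $\sigma$ is stable if no plastic nucleus can lower the energy of a sufficiently stiff body under the stress $\sigma$. The set $K_\lambda$ depends on $W$ at most through the exponent $m$.

\begin{theo}\label{theo:gamma}
Assume {\rm(W), (K), (H)} and \eqref{eq:scaling}. Then $K_\lambda\subset K$ is compact and convex with $0$ in its interior, and
\[ \Gamma(L^1)\text{-}\lim_{\delta\to0}\cI_\delta=\cH_{K_\lambda}. \]
Sequences along which $\cI_\delta(u_\delta)+\|u_\delta\|_{L^1}$ is bounded are relatively compact in $L^1$. The quasiconvex envelopes satisfy $\delta^{-2}\,\Wq(I+\delta Y)\to f_{K_\lambda}(Y_{\sym})$ for every $Y\in\R^{n\times n}$.
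\end{theo}

\begin{theo}\label{theo:threshold}
The sets $K_\lambda$ increase with $\lambda$. There is $\lambda_c\in(0,\infty)$ such that $K_\lambda=K$ if and only if $\lambda\ge\lambda_c$.
\end{theo}

Removing the hardening first ($\lambda=0$) therefore never leads to the classical model, whatever the yield criterion. On the other hand, a hardening modulus equal to a fixed large multiple of the yield stress is enough to justify it.

Definition~\ref{def:stable} allows nuclei of arbitrary geometry. Our next result says that only the resistance to simple shear is changed. Let
\[ \cS:=\{a\otimes\nu+\nu\otimes a:\ a,\nu\in\R^n\text{ orthonormal}\}. \]
For $q\in\cS$, the number $\frac12\sigma\cdot q=a\cdot\sigma\nu$ is the resolved shear stress on the slip system $(a,\nu)$. We call the plastic law \emph{isotropic} if $K$, $\cP$ and $\Wh$ are invariant under conjugation by $\SO(n)$. This puts no condition on $W$.

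\begin{theo}\label{theo:shape}
For every $\lambda$,
\[ K_\lambda=\{\sigma\in K:\ \sigma\cdot q\le H_\lambda(q)\text{ for all }q\in\cS\}. \]
If the plastic law is isotropic, there is $k_\lambda>0$ such that
\[ K_\lambda=K\cap\{\sigma:\ \sigma_{\max}-\sigma_{\min}\le2k_\lambda\}, \]
where $\sigma_{\max},\sigma_{\min}$ are the extreme eigenvalues of $\sigma$, and $H_\lambda=2k_\lambda$ on $\cS$.
\end{theo}

For the two classical criteria we can compute $k_\lambda$.

\begin{theo}\label{theo:explicit}
Let $n=3$ and $k_0,r_0>0$. Let $K$ be either the Tresca set $\{\sigma_{\max}-\sigma_{\min}\le2k_0\}$ or the von Mises set $\{|\sigma|\le\sqrt2\,k_0\}$, with $r_0\le1$ in the second case. Put
\[ r(P):=\tfrac1{2k_0}H\big(\log\sqrt{P^TP}\big),\qquad\cP:=\{P\in\SL(3):r(P)\le r_0\}. \]
Suppose that $\Wh$ is isotropic and that $\Wh(P)\ge w(r(P))$ for some function $w$, with equality for $P=\exp(rq)$, $q\in\cS$, $0\le r\le r_0$. Then, for $\lambda<\infty$,
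\[ k_\lambda=\inf_{0<r\le r_0}\frac{2k_0r+\lambda w(r)}{2\sinh r}. \]
\end{theo}

An example is $\Wh(P)=r(P)^2+|R-I|^2$, where $R$ is the rotation in the polar decomposition of $P$. The Tresca hexagon with shear yield stress $k$ lies inside the von Mises disc exactly when $k\le\frac{\sqrt3}2k_0$. Since $1/\sinh1<\frac{\sqrt3}2$, a von Mises material with $r_0=1$ and no hardening linearizes to a Tresca material. For $\lambda$ slightly below $\lambda_c$, the effective yield surface consists of both von Mises arcs and Tresca facets.

The isochoric constraint makes it hard to construct recovery sequences by gluing nuclei together. We avoid this by showing that the stress of the relaxed energy $\Wq$ is almost stable, and then integrating this bound. Describing the loss of quasiconvexity by nucleation follows Grabovsky and Truskinovsky \cite{GT}, and the one-sided differentiation of envelopes is in the spirit of \cite{BKK}.

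Theorem~\ref{theo:shape} belongs to the circle of ideas around Bouchitt\'e's vanishing mass conjecture \cite{Bouchitte,GR}. A Tresca criterion also arises from concentration in brittle damage, as shown by Babadjian, Iurlano and Rindler \cite{BIR}. We use none of these results. Our proof perturbs a point of differentiability of $\partial K_\lambda$ by a divergence-free field. It exploits ellipticity outside the wave cone, as De Philippis and Rindler do in \cite{DR}.

All results concern a homogeneous body and one loading step; evolutions are not treated. The upper growth bound in (W) excludes energies that blow up under complete compression. We remove it for $\lambda\ge\lambda_c$ and in the situation of Theorem~\ref{theo:explicit}, but not in general.

Section~\ref{sec:prelim} contains the kinematic estimates. In Section~\ref{sec:setting} we localize the notion of stability and prove Theorem~\ref{theo:threshold}. Sections~\ref{sec:limsup} and~\ref{sec:liminf} give the two halves of Theorem~\ref{theo:gamma}. Theorems~\ref{theo:shape} and~\ref{theo:explicit} are proved in Sections~\ref{sec:shape} and~\ref{sec:explicit}. Section~\ref{sec:revisited} treats singular elastic energies. The standard tools are stated in the appendix.

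\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$ with a constant depending only on fixed data. The constants in this section do not depend on $\lambda$. We put $a\odot b:=(a\otimes b)_{\sym}$, and $\gamma_{K'}$ denotes the Minkowski functional of a yield set $K'$.

\subsection{The space $U$ and Hencky functionals}

For $BD(\Omega)$, its compact embedding into $L^1$, and convex functions of measures we refer to \cite{Temam}. We need the following relaxation result.

\begin{theo}\label{theo:relax}
Let $K'\subset\Md$ be compact and convex with $0$ in its interior. Then $\cH_{K'}$ is the $L^1$-lower semicontinuous envelope of the functional that equals $\int_\Omega f_{K'}(\E u)\,dx$ for piecewise affine $u$ and is infinite otherwise.
\end{theo}

With $W^{1,2}$ in place of piecewise affine maps, this is \cite[Theorem~1.3]{JS} for the convex, location independent density $f_{K'}$, up to an additive constant; see also \cite{Mora}. Piecewise affine maps are dense in $W^{1,2}$, where the integral is continuous.

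\subsection{Elastic and plastic strains}

By (W) we have $W\lesssim V$ and $|DW|\lesssim d+d^{m-1}$. The form $Q$ depends only on $X_{\sym}$ and is positive definite on $\Ms$. Concatenation of paths gives
\[ D(P'P)\le D(P')+D(P),\qquad D(\exp q)\le H(q)\quad\text{for }q\in\Md . \]
Since $\Md$ generates the Lie algebra of $\SL(n)$, the Chow--Rashevskii theorem shows that $D$ is finite and continuous. Hence $W_\delta$ is continuous, and a minimizing $P$ can be chosen as a Borel function of $F$.

To $F\in\R^{n\times n}$ and $P\in\cP$ we associate
\begin{gather*}
G:=F-I,\qquad F_e:=FP^{-1},\qquad e:=\sqrt{F_e^TF_e}-I,\qquad p:=G_{\sym}-e,\\
Z:=|G|^2+|P-I|^2+V(F_e).
\end{gather*}
For a pair of maps $(y,P)$ the same symbols are used with $F=\nabla y$. Note that $p$ is defined as the part of the linear strain that is not elastic.

\begin{lemma}\label{lemma:pointwise}
For $F\in\R^{n\times n}$, $P\in\cP$ and $\sigma\in\Md$ the following hold.
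\begin{itemize}
\item[\rm(i)] $|P-I|\lesssim D(P)$ and $H(P-I)\le D(P)+C|P-I|^2$.
\item[\rm(ii)] $|e|\le d(F_e)$, \ $d(F)\lesssim d(F_e)+|P-I|$ \ and \ $|\det F-1-\tr e|\lesssim V(F_e)$.
\item[\rm(iii)] $|p-(P-I)_{\sym}|\lesssim Z$. Hence $|p|\lesssim D(P)+Z$ and $\sigma\cdot p\le\gamma_K(\sigma)D(P)+C|\sigma|Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Pi$ be an admissible path to $P$ of cost $\ell$, and put $A=\dot\Pi\,\Pi^{-1}$. Then $\int|A|\lesssim\ell$, so $|\Pi(s)-I|\lesssim\exp(C\ell)-1$. As $\cP$ is bounded, the first claim follows. For the second we may assume $\ell\le H(P-I)\lesssim|P-I|$. Then $P-I=\int A\,ds+O(|P-I|^2)$, and we use the sublinearity of $H$.

(ii) We have $|e|=\dist(F_e,\mathrm O(n))$. The second bound follows from $F=F_eP$. If $d(F_e)<1$, then $F_e=R(I+e)$ with $R\in\SO(n)$, and $\det F=\det(I+e)=1+\tr e+O(|e|^2)$. If $d(F_e)\ge1$, the last bound holds because $m\ge n$.

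(iii) For $Z$ small, expand the identity $F^TF=P^T(I+e)^2P$. For $Z$ bounded away from zero, use $|p|+|P-I|\lesssim\sqrt Z$. The consequences follow from (i).
\end{proof}

\subsection{Test pairs}

For $\lambda<\infty$ we abbreviate $\varphi:=D+\lambda\Wh$. For a test pair we put
\[ \Phi:=\int_{\R^n}\varphi(P)\,dx,\qquad\cV:=\int_{\R^n}V(F_e)\,dx . \]
Since $\int G\,dx=0$, a stress $\sigma$ is stable if and only if, for some $\Lambda$ and all test pairs,
\begin{equation}\label{eq:stable}
\int_{\R^n}\sigma\cdot p\,dx\le\Phi+\Lambda\cV .
\end{equation}

\begin{lemma}\label{lemma:pairs}
Every test pair satisfies
\[ \int\big(Z+|G|^m\big)\,dx\lesssim\int|P-I|^2\,dx+\cV,\qquad\int|p|\,dx\lesssim\Phi+\cV,\qquad\Big|\int\tr e\,dx\Big|\lesssim\cV . \]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{theo:rigidity} with the exponents $2$ and $m$ on a ball so large that $\nabla y=I$ on half of it. The rotations can then be replaced by $I$, and Lemma~\ref{lemma:pointwise}(ii) gives the first bound. The second follows from Lemma~\ref{lemma:pointwise}(i) and (iii). The third follows from (ii) and $\int(\det\nabla y-1)\,dx=0$.
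\end{proof}

\section{Linearization, vanishing hardening and the effective yield set}

\subsection{Setting and localization}\label{sec:setting}

If $\lambda<\infty$, then $\delta D+h_\delta\Wh=(1+o(1))\,\delta\varphi$ uniformly on $\cP$, because $\Wh\lesssim|P-I|^2\lesssim D$. We may therefore assume $h_\delta=\lambda\delta$. We do so throughout, except where $\lambda=\infty$ is mentioned.

The first lemma turns the global inequality \eqref{eq:stable} into a local one.

\begin{lemma}\label{lemma:local}
Let $U\subset\R^n$ be open and bounded, and let $s_j\searrow0$. Suppose that $y_j\in W^{1,m}(U;\R^n)$ and $P_j:U\to\cP$ satisfy
\begin{equation}\label{eq:dilute}
\int_U\big(\varphi(P_j)+|G_j|^{3/2}+|G_j|^m\big)\,dx\le Cs_j,\qquad\int_UV(F_{e,j})\,dx=o(s_j).
\end{equation}
Then $p_j/s_j$ is bounded in $L^1$. If $p_j/s_j\to\bar p$ and $\varphi(P_j)/s_j\to\mu$ weakly-$*$ as measures on $U$, then $\tr\bar p=0$ and $\sigma\cdot\bar p\le\mu$ for all $\sigma\in K_\lambda$. In other words, $H_\lambda(\bar p)\le\mu$.
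\end{lemma}

\begin{proof}
Passing to a subsequence, let $\kappa$ be the weak-$*$ limit of $(|G_j|^2+|G_j|^m)/s_j$. By Lemma~\ref{lemma:pointwise}, $p_j/s_j$ is bounded in $L^1$, and every weak-$*$ limit of $|p_j|/s_j$ is at most $C(\mu+\kappa)$.

Let $B\Subset B'\Subset U$ be concentric balls with $(\mu+\kappa)(\partial B)=0$. Let $v_j$ be $y_j-\id$ minus its mean over $B'$. For $2\le r\le m$ the maps $s_j^{-1/r}v_j$ are bounded in $W^{1,r}(B')$, and they tend to zero in $W^{1,3/2}(B')$. Hence they converge to zero weakly in $W^{1,r}(B')$, and
\begin{equation}\label{eq:vsmall}
\int_{B'}|v_j|^r\,dx=o(s_j).
\end{equation}
By the weak continuity of minors, $s_j^{-1}M(G_j)\to0$ in $\mathcal D'(B')$ for every minor $M$ of order $r\in\{2,\dots,n\}$. Now $\det\nabla y_j-1-\tr G_j$ is a sum of such minors, and $\det\nabla y_j-1-\tr e_j=O(V(F_{e,j}))$. Thus $\tr\bar p=0$.

Take $\psi\in C_c^\infty(B';[0,1])$ with $\psi=1$ on $B$. Consider the test pair given by $\tilde y=\id+\psi v_j$ and by $\tilde P=P_j$ on $B$, $\tilde P=I$ elsewhere. On $B$ its strains are those of $(y_j,P_j)$. On $B'\setminus B$, Lemma~\ref{lemma:pointwise}(iii) gives
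\[ |\tilde p|+V(\tilde F_e)\lesssim|\tilde G|^2+|\tilde G|^m,\qquad\tilde G=\psi G_j+v_j\otimes\nabla\psi . \]
Let $\sigma$ be stable. We insert this pair into \eqref{eq:stable}, divide by $s_j$ and use \eqref{eq:vsmall}. In the limit,
\[ \sigma\cdot\bar p(B)\le\mu(B)+C(\Lambda+|\sigma|)\,\kappa(\overline{B'}\setminus B). \]
Shrinking $B'$ to $B$ gives $\sigma\cdot\bar p(B)\le\mu(B)$. For each centre only countably many radii were excluded, so differentiation of measures yields $\sigma\cdot\bar p\le\mu$. The last assertion follows by using a countable dense subset of $K_\lambda$.
\end{proof}

\begin{lemma}\label{lemma:bounds}
The set $K_\lambda$ is a compact convex subset of $K$ with $0$ in its interior. If $a\perp\nu$, $|\nu|=1$, $R\in\SO(n)$ and $R(I+a\otimes\nu)\in\cP$, then
\begin{equation}\label{eq:band}
H_\lambda(a\odot\nu)\le\varphi\big(R(I+a\otimes\nu)\big).
\end{equation}
\end{lemma}

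\begin{proof}
Convexity is clear from \eqref{eq:stable}, and small stresses are stable by Lemma~\ref{lemma:pairs}. For $q\in\Md$ apply Lemma~\ref{lemma:local} to $y_j(x)=\exp(s_jq)x$ and $P_j=\exp(s_jq)$. Then $\bar p=q\,\mathcal L^n$ and $\mu\le H(q)\,\mathcal L^n$. Thus $H_\lambda\le H$, that is, $K_\lambda\subset K$.

Next let $y_j(x)=x+b_j(x\cdot\nu)a$, where $b_j'$ is the $s_j$-periodic characteristic function of a set of density $s_j$. Put $P_j=R(I+a\otimes\nu)$ where $b_j'(x\cdot\nu)=1$, and $P_j=I$ elsewhere. Then $F_{e,j}\in\SO(n)$ everywhere, $\bar p=a\odot\nu\,\mathcal L^n$ and $\mu=\varphi(R(I+a\otimes\nu))\,\mathcal L^n$. This proves \eqref{eq:band}.
\end{proof}

For orthonormal $a,\nu$, the shear $I+2\sinh(r)\,a\otimes\nu$ has the singular values $\exp(\pm r)$, all others being $1$. Its polar decomposition is therefore $R^T\exp(rq)$ with some $q\in\cS$. Since $\SO(n)$ acts transitively on $\cS$, every $q\in\cS$ occurs in this way. By \eqref{eq:band}, whenever $q\in\cS$, $r>0$ and $\exp(rq)\in\cP$, there is $q'\in\cS$, independent of $\lambda$, with
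\begin{equation}\label{eq:sinh}
\sinh(r)\,H_\lambda(q')\le rH(q)+\lambda\Wh(\exp(rq)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:threshold}]
The condition in Definition~\ref{def:stable} is monotone in $\lambda$ and convex in $(\sigma,\lambda)$. Hence $\lambda\mapsto H_\lambda(q)$ is non-decreasing and concave on $[0,\infty)$, and so it is continuous on $(0,\infty)$.

For $\sigma\in K$, Lemmas~\ref{lemma:pointwise}(iii) and~\ref{lemma:pairs} give
\[ \int\sigma\cdot p\,dx\le\int\big(D(P)+C|P-I|^2\big)\,dx+C\cV \]
for all test pairs. Thus $K_\lambda=K$ for $\lambda\ge C/\alpha$.

Now let $q$ minimize $H$ on $\cS$, and fix a small $r>0$. Since $r<\sinh r$, inequality \eqref{eq:sinh} shows that $H_\lambda(q')<H(q)\le H(q')$ for all small $\lambda$. So $\lambda_c:=\inf\{\lambda:K_\lambda=K\}$ is positive and finite. By continuity, $K_{\lambda_c}=K$.
\end{proof}

\subsection{Relaxed stresses and recovery sequences}\label{sec:limsup}

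The envelope $\Wq$ is frame indifferent and has the properties listed in Theorem~\ref{theo:qc}. We show that its stress almost obeys the effective yield condition.

\begin{prop}\label{prop:stress}
Let $M,\eps>0$. For all sufficiently small $\delta$ and all $F=I+\delta X$ with $X\in\Ms$, $|X|\le M$, there is $\sigma\in\Ms$ such that $|\sigma|\le C$, $\sigma_{\dev}\in(1+\eps)K_\lambda$ and
\begin{equation}\label{eq:super}
\Wq\big((I+A)F\big)\le\Wq(F)+\delta\,\sigma\cdot A+C|A|^2\quad\text{for }A\in\R^{n\times n},\ |A|\le\tfrac12 .
\end{equation}
Here $C$ depends on $M$, but not on $\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: the stress.} Let $y_k$ be a minimizing sequence for $\Wq(F)$ on the unit cube, with $y_k(x)=Fx$ on the boundary. Let $P_k$ be optimal plastic strains and $E_k:=\nabla y_kP_k^{-1}$. As $\Wq(F)\le W(F)\lesssim\delta^2$, we may assume
\[ \int V(E_k)\lesssim\delta^2,\qquad\int\varphi(P_k)\lesssim\delta . \]
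Theorem~\ref{theo:rigidity} and $\int\nabla y_k=F$ give $\int|\nabla y_k-I|^2\lesssim\delta$. Therefore the set
\[ \mathcal G_k:=\{|E_k-I|+|P_k-I|\le\delta^{1/4}\} \]
has a complement of measure $O(\delta^{1/2})$ in the cube.

The Kirchhoff stress $T(E):=DW(E)E^T$ is symmetric by frame indifference. It satisfies $|T|\lesssim\sqrt V+V$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
W((I+A)E)\le W(E)+T(E)\cdot A+C|A|^2(1+V(E))\quad\text{for }|A|\le\tfrac12 .
\end{equation}
So $\int T(E_k)=O(\delta)$. Along a subsequence these integrals converge, and we call the limit $\delta\sigma$. Using $((I+A)y_k,P_k)$ as a competitor, we obtain \eqref{eq:super}.

\emph{Step 2: a pointwise inequality.} We claim that, for small $\delta$, there is $\Lambda$ such that
\begin{equation}\label{eq:insert}
\Wq(F'F)\le\Wq(F)+\delta\,\sigma\cdot e'+(1+\eps)\,\delta\varphi(P')+\Lambda V(F_e')
\end{equation}
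for all $F'\in\R^{n\times n}$ and $P'\in\cP$. Here $F_e'$ and $e'$ belong to $(F',P')$. Put $t:=|P'-I|\lesssim\varphi(P')$, and let $L$ be a large number.

Suppose first that $t\ge L\delta$ or $d(F_e')\ge\delta$. We use $P'$ itself as the plastic strain. Since $P'FP'^{-1}=I+O(\delta)$,
\[ \Wq(F'F)-\delta\sigma\cdot e'\le W(F_e'P'FP'^{-1})+\delta\varphi(P')+C\delta|e'|\le\delta\varphi(P')+C\delta^2+CV(F_e'). \]
In the present case $\delta^2\le L^{-1}\delta t+V(F_e')$. As $\Wq(F)\ge0$, inequality \eqref{eq:insert} holds once $L$ is large in terms of $M$ and $\eps$. We fix such an $L$.

Suppose now that $t<L\delta$ and $d(F_e')<\delta$. Then $F'=R'(I+e')P'$ with a rotation $R'$, which can be dropped by frame indifference. We use the deformation $(I+e')P'y_k$, with plastic strain $P'P_k$ on $\mathcal G_k$ and $P_k$ elsewhere. For small $\delta$ this plastic strain lies in $\cP$. The elastic strain is $(I+e')E_k'$, where
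\[ E_k':=P'E_kP'^{-1}\ \text{ on }\mathcal G_k,\qquad E_k':=P'E_k\ \text{ off }\mathcal G_k . \]
Below, $o(1)$ tends to zero with $\delta$, uniformly in $X$, $F'$, $P'$ and $k$.

On $\mathcal G_k$ the difference $E_k'-E_k$ is the commutator of $P'-I$ and $E_k-I$, multiplied by $P'^{-1}$. It is thus $O(t\delta^{1/4})$, and
\[ W(E_k')-W(E_k)\lesssim\big(d(E_k)+t\big)\,t\delta^{1/4}. \]
Off $\mathcal G_k$, inequality \eqref{eq:taylor} gives
\[ W(E_k')-W(E_k)\lesssim t\big(\sqrt{V(E_k)}+V(E_k)\big)+t^2\big(1+V(E_k)\big). \]
Integrating, and using $t<L\delta$ and the small measure of the second region, we get
\[ \int W(E_k')\le\int W(E_k)+o(1)\,\delta t . \]
On $\mathcal G_k$ the subadditivity of $D$ and (H) yield $\varphi(P'P_k)\le\varphi(P_k)+\varphi(P')+o(1)\,t$.

It remains to account for the factor $I+e'$. We use \eqref{eq:taylor} together with $|T(E_k')-T(E_k)|\lesssim t\,(1+V(E_k))$. Letting $k\to\infty$, we arrive at
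\[ \Wq(F'F)\le\Wq(F)+\delta\sigma\cdot e'+\delta\varphi(P')+o(1)\,\delta t+Ct|e'|+C|e'|^2 . \]
Since $t^2\le L\delta t$, we have $Ct|e'|\le\eta\delta t+C_\eta|e'|^2$ for every $\eta>0$. Choosing $\eta$ small proves \eqref{eq:insert}.

\emph{Step 3: stability.} Let $(y,P)$ be a test pair. The map $x\mapsto y(Fx)$ equals $Fx$ outside a bounded set. Quasiconvexity and a change of variables give
\[ \int\big(\Wq(\nabla y\,F)-\Wq(F)\big)\,dx\ge0 . \]
By \eqref{eq:insert} it follows that $\int\sigma\cdot e\,dx+(1+\eps)\Phi+\Lambda\delta^{-1}\cV\ge0$. By Lemma~\ref{lemma:pairs}, the trace of $\sigma$ contributes only $O(\cV)$. Hence $\sigma_{\dev}/(1+\eps)$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gamma}, part 1: recovery sequences]
We first show that
\begin{equation}\label{eq:upper}
\limsup_{\delta\to0}\delta^{-2}\,\Wq(I+\delta Y)\le f_{K_\lambda}(Y_{\sym})\quad\text{for all }Y\in\R^{n\times n}.
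\end{equation}
Let $q\in\Md$. If $\lambda=\infty$, the plastic strain $\exp(\delta q)$ gives
\[ \delta^{-2}W_\delta(I+\delta Y)\le Q(Y-q)+H(q)+o(1), \]
and we are done.

Let $\lambda<\infty$. By polar decomposition, $\Wq(I+\delta Y)=\Wq(I+\delta X)$ with a symmetric $X=Y_{\sym}+O(\delta)$. Put $F_s:=I+\delta(X-q+sq)$ and $g(s):=\Wq(F_s)$ for $0\le s\le1$. The function $g$ is Lipschitz, and
\[ g(0)\le W(F_0)=\delta^2\big(Q(Y-q)+o(1)\big). \]
We have $F_{s+r}=(I+r\delta qF_s^{-1})F_s$. Proposition~\ref{prop:stress} at $F_s$ therefore gives, for a.e.\ $s$,
\[ g'(s)\le\delta^2\,\sigma\cdot(qF_s^{-1})\le\delta^2\big((1+\eps)H_\lambda(q)+C\delta\big). \]
Integrating, letting $\delta\to0$ and $\eps\to0$, and minimizing over $q$, we obtain \eqref{eq:upper}.

Now let $u$ be piecewise affine. On each piece, Theorem~\ref{theo:qc} provides a Lipschitz perturbation of $\id+\delta u$ that vanishes on the boundary, is bounded by $\delta^2$, and realizes the energy $\Wq$ up to an error $\delta^3$. By \eqref{eq:upper}, the $\Gamma$-$\limsup$ at $u$ is at most $\int_\Omega f_{K_\lambda}(\E u)\,dx$. The $\Gamma$-$\limsup$ is lower semicontinuous, so Theorem~\ref{theo:relax} bounds it by $\cH_{K_\lambda}$ everywhere.
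\end{proof}

\subsection{Compactness and the $\liminf$-inequality}\label{sec:liminf}

\begin{proof}[Proof of Theorem~\ref{theo:gamma}, part 2]
If $\lambda=\infty$, then $h_\delta\ge\lambda_c\delta$ for small $\delta$, and $K_{\lambda_c}=K$. So it suffices to treat $\lambda<\infty$.

Suppose that $\cI_\delta(u_\delta)+\|u_\delta\|_{L^1}\le C$ along a sequence $\delta\to0$. Let $y_\delta=\id+\delta u_\delta$, and let $P_\delta$ be optimal. Then
\[ \int_\Omega V(F_{e,\delta})\,dx\lesssim\delta^2,\qquad\int_\Omega\varphi(P_\delta)\,dx\lesssim\delta . \]
For $r\in\{\frac32,m\}$, Lemma~\ref{lemma:pointwise} and Theorem~\ref{theo:rigidity} give a rotation $R$ with $\int_\Omega|\nabla y_\delta-R|^r\,dx\lesssim\delta$. Fix $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta\,dx=1$. Since $\int\zeta G_\delta\,dx=-\delta\int u_\delta\otimes\nabla\zeta\,dx=O(\delta)$, we get $|R-I|\lesssim\delta^{1/r}$. Thus \eqref{eq:dilute} holds with $s_j=\delta$.

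In the decomposition $\E u_\delta=e_\delta/\delta+p_\delta/\delta$, the first term is bounded in $L^2$ and the second in $L^1$. So $(u_\delta)$ is bounded in $BD(\Omega)$, which proves compactness.

Assume now that $u_\delta\to u$ in $L^1$. Pass to a subsequence that realizes the lower limit of the energies and along which $e_\delta/\delta\rightharpoonup\bar e$ in $L^2$, $p_\delta/\delta\to\bar p$ and $\varphi(P_\delta)/\delta\to\mu$ weakly-$*$. By Lemma~\ref{lemma:local},
\[ Eu=\bar e\,\mathcal L^n+\bar p,\qquad\tr\bar p=0,\qquad H_\lambda(\bar p)\le\mu . \]
In particular $u\in U(\Omega)$, and the singular part of $\bar p$ is $E^su$.

Outside a set of measure $O(\delta)$ we have $d(F_{e,\delta})\le\delta^{1/2}$. There $W(F_{e,\delta})=W(I+e_\delta)\ge(1-o(1))Q(e_\delta)$. Setting $e_\delta/\delta$ equal to zero on the exceptional set does not change its weak limit. Hence
\[ \liminf_{\delta\to0}\cI_\delta(u_\delta)\ge\int_\Omega Q(\bar e)\,dx+H_\lambda(\bar p)(\Omega)\ge\cH_{K_\lambda}(u). \]

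Finally, apply this inequality to almost optimal perturbations of $x\mapsto Yx$, chosen as in part~1. It gives the lower bound matching \eqref{eq:upper}.
\end{proof}

\subsection{The shape of the effective yield set}\label{sec:shape}

Let $\lambda<\infty$, and put $\gamma(A):=\gamma_{K_\lambda}(A_{\dev})$ for $A\in\Ms$. We need a uniform version of Lemma~\ref{lemma:local}.

\begin{cor}\label{cor:local}
For $\eps,M>0$ there is $\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, let $U$ be an open cube of side $\ell$, and let $(y,P)$ satisfy
\[ \int_U\big(\varphi(P)+|G|^{3/2}+|G|^m\big)\,dx\le M\theta|U|,\qquad\int_UV(F_e)\,dx\le M\theta^{3/2}|U| . \]
Then every $\zeta\in C^1_c(U;\Ms)$ with $\|\zeta\|_\infty+\ell\|\nabla\zeta\|_\infty\le M$ satisfies
\[ \int_U\zeta\cdot p\,dx\le\int_U\gamma(\zeta)\varphi(P)\,dx+\eps\theta|U| . \]
\end{cor}

\begin{proof}
By scaling, we may take $U$ to be the unit cube. If the claim fails, there are counterexamples with $\theta_j\to0$. Along a subsequence, $\zeta_j$ converges uniformly to some $\zeta\in C_0(U;\Ms)$, and Lemma~\ref{lemma:local} applies with $s_j=\theta_j$. We get $\int\zeta\cdot d\bar p\ge\int\gamma(\zeta)\,d\mu+\eps$. But $\tr\bar p=0$ and $H_\lambda(\bar p)\le\mu$ imply $\zeta\cdot\bar p\le\gamma(\zeta)\mu$, a contradiction.
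\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:shape}]
The case $\lambda=\infty$ reduces to $\lambda=\lambda_c$. Let $\lambda<\infty$ and
\[ K':=\{\sigma\in K:\sigma\cdot q\le H_\lambda(q)\text{ for all }q\in\cS\}\supset K_\lambda . \]
Suppose that $K'\ne K_\lambda$.

\emph{Step 1: a regular boundary point.} The open set $\operatorname{int}K'\setminus K_\lambda$ is not empty, so it contains a point at which the convex function $\gamma$ is differentiable. Rescaling it, we find $\sigma\in\operatorname{int}K'$ with $\gamma(\sigma)=1$ and a gradient $N:=\nabla\gamma(\sigma)\in\Md$. Thus
\begin{equation}\label{eq:diff}
\sigma\cdot N=1=H_\lambda(N),\qquad\gamma(\sigma+A)\le1+N\cdot A+|A|\,\omega(|A|),
\end{equation}
with a non-decreasing function $\omega$ such that $\omega(0+)=0$. Write $\gamma_K(\sigma)=1-2\kappa$, where $\kappa>0$.

Since $\sigma$ is interior to $K'$, the first identities in \eqref{eq:diff} show that $N$ is not a positive multiple of an element of $\cS$. As $\tr N=0$, it is therefore not of the form $a\odot\xi$. Consequently
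\[ N(\xi):=(I-\xi\otimes\xi)\,N\,(I-\xi\otimes\xi)\ne0\quad\text{for all unit vectors }\xi . \]

We will find $t\in(0,\kappa)$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:goal}
(1+t)\int\sigma\cdot p\,dx\le\big(1+\tfrac t2\big)\Phi\qquad\text{for all test pairs with }\cV\le\theta^{3/2}\Phi .
\end{equation}
For all other test pairs, Lemma~\ref{lemma:pairs} bounds the left-hand side by $C\theta^{-3/2}\cV$. So $\frac{1+t}{1+t/2}\,\sigma$ will be stable, contradicting $\gamma(\sigma)=1$.

Fix a test pair as in \eqref{eq:goal}. The constants below do not depend on it, nor on $t$, $\theta$ or $\eps$.

\emph{Step 2: the set of concentration.} For a unit vector $\xi$ and $S=a\odot\xi$ we have $a=2S\xi-(\xi\cdot S\xi)\xi$. Hence $G$ is obtained from $G_{\sym}=p+e$ by a Fourier multiplier as in Theorem~\ref{theo:CZ}. By Lemma~\ref{lemma:pairs}, we can write $G=G_1+G_2$ with
\[ |\{|G_1|>r\}|\lesssim\Phi/r\quad\text{for all }r>0,\qquad\int|G_2|^2\,dx\lesssim\cV . \]
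Integration of the distribution function of $G_1$ gives
\begin{equation}\label{eq:tails}
\int_{\{|G|\le\theta^{2/3}\}}|G|^2\,dx\lesssim\theta^{2/3}\Phi+\cV,\qquad\int_{\{\theta<|G|\le1\}}|G|^{3/2}\,dx\lesssim\Phi+\theta^{-1/2}\cV .
\end{equation}
Therefore the function
\[ g:=\varphi(P)+|G|^{3/2}\,1_{\{|G|>\theta\}}+|G|^m+\theta^{-1/2}V(F_e) \]
satisfies $\int g\,dx\lesssim\Phi$. Let $O$ be the open set where the maximal function of $g$ exceeds $\theta$. Then
\begin{equation}\label{eq:O}
\theta|O|\lesssim\Phi .
\end{equation}
Almost everywhere outside $O$ we have $g\le\theta$. There $|P-I|\lesssim\theta$, $|G|\le\theta^{2/3}$ and $V(F_e)\le\theta^{3/2}$. With \eqref{eq:tails} and Lemma~\ref{lemma:pointwise} we obtain
\begin{equation}\label{eq:outside}
|p|\lesssim\theta\ \text{ a.e.\ on }\R^n\setminus O,\qquad\int_{\R^n\setminus O}Z\,dx\lesssim\theta^{2/3}\Phi .
\end{equation}

\emph{Step 3: a self-equilibrated stress.} Define $\tau\in L^2(\R^n;\Ms)$ through its Fourier transform,
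\[ \hat\tau(\xi):=\frac{N(\xi/|\xi|)}{|N(\xi/|\xi|)|^2}\,\widehat{1_O}(\xi). \]
The symbol is smooth, real and even. We have $N(\xi)\xi=0$ and $N(\xi)\cdot N=|N(\xi)|^2$. Together with Theorem~\ref{theo:CZ}, this gives
\[ \DIV\tau=0,\qquad\tau\cdot N=1_O,\qquad\int|\tau|^2\,dx\lesssim|O|,\qquad|\nabla\tau|\lesssim\frac1{\dist(\cdot,\partial O)}\ \text{ in }O . \]
In particular $\int\tau\cdot G_{\sym}\,dx=0$. By \eqref{eq:O},
\[ \Big|\int\tau\cdot p\,dx\Big|=\Big|\int\tau\cdot e\,dx\Big|\lesssim(|O|\,\cV)^{1/2}\lesssim\theta^{1/4}\Phi . \]
So, with $\sigma_t:=\sigma+t(\sigma-\tau)$,
\begin{equation}\label{eq:replace}
(1+t)\int\sigma\cdot p\,dx\le\int\sigma_t\cdot p\,dx+C\theta^{1/4}\Phi .
\end{equation}
The field $\sigma_t$ is chosen so that on $O$ it differs from $\sigma$ by a vector tangent to $\partial K_\lambda$.

\emph{Step 4: the estimate outside $O$.} Put $\Phi_{\rm out}:=\int_{\R^n\setminus O}\varphi(P)\,dx$. As $t<\kappa$, we have $\gamma_K((1+t)\sigma)\le1-\kappa$. Lemma~\ref{lemma:pointwise}(iii) and \eqref{eq:outside} yield
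\[ \int_{\R^n\setminus O}(1+t)\,\sigma\cdot p\,dx\le(1-\kappa)\Phi_{\rm out}+C\theta^{2/3}\Phi . \]
By the Cauchy--Schwarz inequality, \eqref{eq:O} and \eqref{eq:outside},
\begin{align*}
t\int_{\R^n\setminus O}|\tau||p|\,dx&\le Ct\Big(|O|\,\theta\int_{\R^n\setminus O}|p|\,dx\Big)^{1/2}\le Ct\,\Phi^{1/2}\big(\Phi_{\rm out}+\theta^{2/3}\Phi\big)^{1/2}\\
&\le\kappa\Phi_{\rm out}+C(t^2+\theta^{2/3})\Phi .
\end{align*}
Hence
\begin{equation}\label{eq:out}
\int_{\R^n\setminus O}\sigma_t\cdot p\,dx\le\Phi_{\rm out}+C(t^2+\theta^{2/3})\Phi .
\end{equation}

\emph{Step 5: the estimate inside $O$.} Take a Whitney covering $(U_i)$ of $O$ with a partition of unity $(\psi_i)$, as in Theorem~\ref{theo:CZ}. A fixed dilate of $U_i$ meets $\R^n\setminus O$, so $\int_{U_i}g\,dx\lesssim\theta|U_i|$. Thus the pair $(y,P)$ satisfies the assumptions of Corollary~\ref{cor:local} on each $U_i$ with a fixed $M$, and
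\[ \int_{U_i}\big(\varphi(P)+|p|\big)\,dx\lesssim\theta|U_i| . \]
Let $b_i:=1+\sup_{U_i}|\tau|$. The oscillation of $\tau$ on $U_i$ is bounded by a constant. Therefore
\begin{equation}\label{eq:bi}
\theta\sum_ib_i^2|U_i|\lesssim\theta\int_O(1+|\tau|^2)\,dx\lesssim\Phi .
\end{equation}
Let $\eps>0$, and take $\theta\le\theta_0(\eps,M)$. We distinguish two kinds of cubes.

If $b_i\le t^{-1/2}$, we apply Corollary~\ref{cor:local} to $\zeta=\psi_i\sigma_t$, which obeys the required bounds with a fixed $M$. Since $(\sigma-\tau)\cdot N=0$ on $O$, \eqref{eq:diff} gives $\gamma(\sigma_t)\le1+Ctb_i\,\omega(C\sqrt t)$ on $U_i$.

If $b_i>t^{-1/2}$, we apply the corollary to $\zeta=\psi_i\sigma$. The remaining term is estimated by
\[ t\int_{U_i}|\sigma-\tau||p|\,dx\lesssim tb_i\,\theta|U_i|\le t^{3/2}b_i^2\,\theta|U_i| . \]

In both cases,
\[ \int\psi_i\,\sigma_t\cdot p\,dx\le\int\psi_i\,\varphi(P)\,dx+C\big(t\,\omega(C\sqrt t)+t^{3/2}+\eps\big)\,b_i^2\,\theta|U_i| . \]
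We sum over $i$ with the help of \eqref{eq:bi} and add \eqref{eq:out}. In view of \eqref{eq:replace}, this gives
\[ (1+t)\int\sigma\cdot p\,dx\le\Phi+C\big(t\,\omega(C\sqrt t)+t^{3/2}+\eps+\theta^{1/4}\big)\Phi . \]
Choosing first $t$, then $\eps$, and finally $\theta$ small, we obtain \eqref{eq:goal}. Thus $K_\lambda=K'$.

\emph{Step 6: isotropy.} If the plastic law is isotropic, then so is $\varphi$. Replacing a test pair by $(Ry(R^T\cdot),RP(R^T\cdot)R^T)$ shows that $K_\lambda$ is invariant under conjugation by $R\in\SO(n)$. Hence $H_\lambda$ equals a positive constant $2k_\lambda$ on $\cS$. It remains to note that $\max_{q\in\cS}\sigma\cdot q=\sigma_{\max}-\sigma_{\min}$.
\end{proof}

\subsection{The criteria of Tresca and von Mises}\label{sec:explicit}

By Theorem~\ref{theo:shape}, only states of pure shear stress have to be examined. We do so with a null Lagrangian. The inequality for signed singular values used below is classical; see, e.g., \cite{Rosakis}.

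\begin{proof}[Proof of Theorem~\ref{theo:explicit}]
Let $k$ be the infimum in the statement. For both criteria $H=2k_0$ on $\cS$, so \eqref{eq:sinh} gives $k_\lambda\le k$. For the converse it suffices to show that $\sigma:=k\diag(1,0,-1)$ belongs to $K_\lambda$.

\emph{Step 1: a lower bound for $\varphi$.} Let $x_1\ge x_2\ge x_3$ be the logarithms of the singular values of $P\in\cP$. Then $r=r(P)$ equals $\max_i|x_i|$ for Tresca's criterion and $|x|/\sqrt2$ for that of von Mises.

Along an admissible path $\Pi$ with $A=\dot\Pi\,\Pi^{-1}$, the matrix $\Pi\Pi^T$ has the derivative $A\Pi\Pi^T+\Pi\Pi^TA$. So, at almost every time, the logarithmic singular values move with velocities equal to the diagonal entries of $A$ in some orthonormal basis. Passing to the diagonal does not increase $H$. Hence $D(P)\ge2k_0r$, and the definition of $k$ yields
\begin{equation}\label{eq:philower}
\varphi(P)\ge2k\sinh r .
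\end{equation}

\emph{Step 2: a null Lagrangian below $\varphi$.} Put $J:=\diag(1,1,-1)$, $J':=\diag(-1,1,1)$ and
\[ L(F):=\tfrac k2\big(J\cdot(F-I)+J'\cdot(\cof F-I)\big). \]
If $\det F>0$ and $F$ has singular values $s_1\ge s_2\ge s_3$, then the product of $F$ with an orthogonal matrix of determinant $-1$ has trace at most $s_1+s_2-s_3$. Applying this to $RP$ and $\cof(RP)$, where $R\in\SO(3)$, we get
\[ L(RP)\le kB,\qquad B:=\sinh x_1-\sinh x_3+\cosh x_2-1 . \]
We claim that $B\le2\sinh r$. Put $z:=|x_2|$.

For Tresca's criterion, $\{x_1,-x_3\}=\{r,r-z\}$ with $z\le r$. The claim follows from
\[ \sinh r-\sinh(r-z)\ge\sinh z\ge\cosh z-1 . \]

For the von Mises criterion let $\rho:=(x_1-x_3)/2$. Then
\[ r^2=\rho^2+\tfrac34z^2,\qquad3z^2\le r^2\le1,\qquad B=2\sinh\rho\,\cosh\tfrac z2+\cosh z-1 . \]
Since $\cosh s-1\le0.52\,s^2$ for $|s|\le0.6$, we have
\[ B-2\sinh\rho\le(0.26\sinh\rho+0.52)\,z^2 . \]
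On the other hand,
\[ 2\sinh r-2\sinh\rho\ge2(r-\rho)\cosh\rho\ge0.75\,z^2\cosh\rho . \]
The claim follows, because $0.75\cosh\rho-0.26\sinh\rho=0.49\cosh\rho+0.26\exp(-\rho)>0.52$ for $0\le\rho\le1$.

Together with \eqref{eq:philower}, this shows that $L(RP)\le\varphi(P)$ for all $R\in\SO(3)$ and $P\in\cP$.

\emph{Step 3: stability.} Let $(y,P)$ be a test pair.Where $d(F_e)<1$, write $\nabla y=R(I+e)P$. Then $|R-I|\lesssim\sqrt Z$ and $\cof(I+e)=I+(\tr e)I-e+O(|e|^2)$. As $\frac k2(J-J')=\sigma$, we obtain
\[ L(\nabla y)=L(RP)+\sigma\cdot e+\tfrac k2\tr e+O\big(|e|\sqrt Z\big). \]
Where $d(F_e)\ge1$, we have $|L(\nabla y)|+|e|\lesssim V(F_e)$. So, for every $\eps>0$, almost everywhere
\[ L(\nabla y)\le\varphi(P)+\sigma\cdot e+\tfrac k2\tr e+\eps Z+C_\eps V(F_e). \]
The integral of the left-hand side vanishes. By Lemma~\ref{lemma:pairs},
\[ 0\le\int\sigma\cdot e\,dx+(1+C\eps)\Phi+C_\eps\cV . \]
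Thus $\sigma/(1+C\eps)$ is stable for every $\eps$, and $\sigma\in K_\lambda$.
\end{proof}

\subsection{Recovery sequences revisited}\label{sec:revisited}

Definition~\ref{def:stable} admits test pairs that do not preserve orientation. This is why Section~\ref{sec:limsup} needs the upper growth bound in (W). When homogeneous bands are optimal, the bound can be dropped. Let $K_\lambda^{\rm band}$ be the set of all $\sigma\in K$ with
\[ \sigma\cdot(a\odot\nu)\le\varphi(R(I+a\otimes\nu)) \]
for all $a,\nu,R$ as in Lemma~\ref{lemma:bounds}. Then $K_\lambda\subset K_\lambda^{\rm band}\subset K$. The first inclusion is an equality for $\lambda\ge\lambda_c$, and also in the situation of Theorem~\ref{theo:explicit}, by its proof and the derivation of \eqref{eq:sinh}.

\begin{prop}
Let $\lambda<\infty$ and $K_\lambda=K_\lambda^{\rm band}$, or let $\lambda=\infty$. Suppose that $W:\R^{n\times n}\to[0,\infty]$ is continuous, frame indifferent, finite on $\{\det F>0\}$ and of class $C^2$ near $\SO(n)$, with $W(I)=0$ and $W\ge\alpha V$. Then the compactness and $\Gamma$-convergence assertions of Theorem~\ref{theo:gamma} remain true.
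\end{prop}

\begin{proof}
Section~\ref{sec:liminf} and the recovery sequence for $\lambda=\infty$ use only the present assumptions on $W$. So let $\lambda<\infty$. With $S_j:=I+a_j\otimes\nu_j$, we have
\[ H_\lambda(q)=\inf\Big\{H(q_0)+\sum_{j=1}^l\theta_j\varphi(R_jS_j):\ q=q_0+\sum_{j=1}^l\theta_j\,a_j\odot\nu_j,\ \theta_j\ge0\Big\}, \]
where $q_0\in\Md$ and $a_j,\nu_j,R_j$ are as in Lemma~\ref{lemma:bounds}. Indeed, the right-hand side is finite and sublinear, and its linear minorants are the elements of $K_\lambda^{\rm band}$.

Fix $Y\in\R^{n\times n}$ and such a decomposition of some $q\in\Md$. Put
\[ F_0:=I+\delta Y,\qquad F_j:=F_{j-1}\Big(I-\frac{\delta\theta_j}{1-\delta\theta_j}\,a_j\otimes\nu_j\Big). \]
Then $F_{j-1}=\delta\theta_j\,F_{j-1}S_j+(1-\delta\theta_j)F_j$ is a splitting along a rank-one segment, on which the determinant equals $\det F_0>0$. The plastic strains $R_jS_j$ and $\exp(\delta q_0)$ give, respectively,
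\[ W_\delta(F_{j-1}S_j)\le\delta\varphi(R_jS_j)+O(\delta^2),\qquad W_\delta(F_l)\le\delta^2\big(Q(Y-q)+H(q_0)+o(1)\big). \]
We apply the lamination statement of Theorem~\ref{theo:qc} $l$ times. The function $W_\delta\le W$ is bounded near the segments, so the transition layers can be made to contribute $o(\delta^2)$. This produces, on any bounded open set, a perturbation of $F_0x$ that vanishes on the boundary, is bounded by $\delta^2$, and has mean energy at most
\[ \delta^2\Big(Q(Y-q)+H(q_0)+\sum_j\theta_j\varphi(R_jS_j)+o(1)\Big). \]
We optimize over $q$ and its decomposition, and conclude with Theorem~\ref{theo:relax} as in Section~\ref{sec:limsup}.
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

The following rigidity estimate is due to Friesecke, James and M\"uller \cite{FJM} for $r=2$. For the other exponents see \cite[Section~2.4]{CS}.

\begin{theo}\label{theo:rigidity}
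Let $U$ be a bounded Lipschitz domain and $1<r<\infty$. For every $y\in W^{1,r}(U;\R^n)$ there is $R\in\SO(n)$ with $\|\nabla y-R\|_{L^r(U)}\le C\|d(\nabla y)\|_{L^r(U)}$. The constant depends only on $r$ and $U$, and is invariant under translations and dilations of $U$.
\end{theo}

The next facts can be found in \cite{Dacorogna}.

\begin{theo}\label{theo:qc}
Let $U\subset\R^n$ be open and bounded.
\begin{itemize}
\item[\rm(i)] Let $g$ be continuous with $0\le g(F)\le C(1+|F|^m)$. Its quasiconvex envelope is
\[ g^{\rm qc}(F)=\inf\Big\{\frac1{|U|}\int_Ug(F+\nabla v)\,dx:\ v\in W_0^{1,\infty}(U;\R^n)\Big\}, \]
and one may require $\|v\|_\infty$ to be arbitrarily small. The envelope is locally Lipschitz, and $\int\big(g^{\rm qc}(F+\nabla v)-g^{\rm qc}(F)\big)\,dx\ge0$ for all compactly supported $v\in W^{1,m}(\R^n;\R^n)$.
\item[\rm(ii)] Let $F=tA+(1-t)B$ with $t\in[0,1]$ and $\operatorname{rank}(A-B)\le1$, and let $\eps>0$. There is $v\in W_0^{1,\infty}(U;\R^n)$ with $\|v\|_\infty\le\eps$ such that $F+\nabla v$ stays within distance $\eps$ of the segment $[A,B]$, and equals $A$ and $B$ on open sets whose measures differ from $t|U|$ and $(1-t)|U|$ by at most $\eps$.
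\item[\rm(iii)] If $v_j\rightharpoonup0$ in $W^{1,r}(U;\R^n)$ for an integer $2\le r\le n$, then the $r\times r$ minors of $\nabla v_j$ tend to zero in $\mathcal D'(U)$. If $y-\id\in W^{1,n}(\R^n;\R^n)$ has compact support, then $\det\nabla y-1$ and $\cof\nabla y-I$ have integral zero.
\end{itemize}
\end{theo}

For the tools from harmonic analysis we refer to \cite{Stein}.

\begin{theo}\label{theo:CZ}
\begin{itemize}
\item[\rm(i)] The uncentred Hardy--Littlewood maximal operator is of weak type $(1,1)$. So is every Fourier multiplier $\mathcal T$ whose symbol is homogeneous of degree zero and smooth off the origin. Such a $\mathcal T$ is bounded on $L^2$, and away from the origin it has a smooth kernel that is homogeneous of degree $-n$. In particular, for an open set $O$ of finite measure, $\mathcal T1_O$ is smooth in $O$ and $|\nabla\mathcal T1_O|\le C/\dist(\cdot,\partial O)$ there.
\item[\rm(ii)] Every open set $O\subsetneq\R^n$ is a union of open cubes $U_i$ with bounded overlap, whose side lengths $\ell_i$ are comparable to $\dist(U_i,\partial O)$. There are $\psi_i\in C_c^\infty(U_i;[0,1])$ with $\sum_i\psi_i=1_O$ and $|\nabla\psi_i|\le C/\ell_i$. The constants depend only on $n$.
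\end{itemize}
\end{theo}

The gradient bound in (i) is obtained by splitting $1_O=1_B+1_{O\setminus B}$, where $B\subset O$ is the largest ball around the given point. The first term is handled by scaling and the second by the decay of the kernel.

\end{document}
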